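\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[BO multisoliton dynamics]{Sharp Benjamin-Ono multisoliton dynamics \\ in a slowly varying potential}
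\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$\text{(pBO)} \qquad u_t=(|\partial_x|u+Vu-\tfrac12u^2)_x\,,\qquad V(x)=W(hx)\,,\quad W\in C_c^\infty(\R)$$
for small $h$. Holmer \& Zhang obtained exact parameter dynamics for data within $h^{3/2}$ of one soliton. We prove exact dynamics for any number of solitons, whose speeds may cross, and for perturbations of any size $\epsilon\leq\epsilon_0$, with $\epsilon_0$ independent of $h$. The error in $H^{1/2}$ is $O(\delta e^{\mu ht})$, where $\delta=\epsilon+h^{3/2}$. If $W\geq0$ and the solitons are transmitted, the error is $O(\delta(1+ht))$ up to times of order $h^{-1}\delta^{-1/2}$, far beyond the Ehrenfest time. We also compute the leading term of the remainder. It shows that, for every $W\not\equiv0$, the exponent $3/2$ is optimal and the bound $O(\delta)$ cannot hold uniformly in time. The proofs follow the discrete spectral subspace of the Lax operator and need no virial estimate.
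\end{abstract}

\maketitle

\section{Introduction}

Write $D$ for the Fourier multiplier $|\xi|$. The Benjamin-Ono equation (BO), $\partial_tu=\partial_x(Du-\frac12u^2)$, has the traveling waves $Q_{ct,c}$, where
$$Q_{a,c}(x)=cQ(c(x-a))\,,\qquad Q(x)=\frac4{1+x^2}\,,\qquad DQ_{a,c}+cQ_{a,c}=\tfrac12Q_{a,c}^2$$
Our subject is the perturbed equation
$$\text{(pBO)}\qquad \partial_tu=\partial_x(Du+Vu-\tfrac12u^2)\,,\qquad V(x)=W(hx)$$
with $u$ and $W\in C_c^\infty(\R)$ real-valued and $0<h\leq1$. It has the form $\partial_tu=\partial_xE'(u)$ for the conserved energy
$$E(u)=\frac12\int uDu-\frac16\int u^3+\frac12\int Vu^2$$
A \emph{solution} means a solution in $C([0,T];H^1)$, and $u_0=u(0)$. Our estimates apply to any such solution. As in \cite{Z,HZ}, we take existence for $H^1$ data as known.

Solitons in slowly varying potentials were studied for the nonlinear Schr\"odinger equation by Fr\"ohlich, Gustafson, Jonsson \& Sigal \cite{FGJS} and by Holmer \& Zworski \cite{HZw}, and for KdV-type equations by Holmer \cite{Hol} and Mu\~noz \cite{Mun}. Holmer, Perelman \& Zworski \cite{HPZ} obtained exact dynamics for double solitons of mKdV as long as the two speeds stay apart, and raised the questions of more solitons, crossing speeds, and longer times. Potter \cite{Pot} gave numerical evidence that such error bounds are optimal. For (BO) itself, multisolitons are now known to be orbitally and asymptotically stable \cite{BKV1,BKV2}, and soliton resolution has been proved \cite{GGM}. These last results concern the unperturbed flow.

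For (pBO), Zhang \cite{Z} showed that in the variables $s=ht$, $\bar A\approx ha$, $\bar C\approx c$, a soliton follows the \emph{reference system}
\begin{equation}
\label{E:ref}
\dot{\bar A}=\bar C-W(\bar A)\,,\qquad \dot{\bar C}=\bar CW'(\bar A)
\end{equation}
The strongest result known to us is that of Holmer \& Zhang \cite[Theorem 1.1]{HZ}. For $\|u_0-Q\|_{H^{1/2}}\leq h^{3/2}$, it bounds $\|u-Q_{\hat a,\hat c}\|_{H^{1/2}}$ by $\kappa h^{3/2}e^{\mu ht}$, where
\begin{equation}
\label{E:hat}
\left\{\begin{aligned}
&\dot{\hat a}=\hat c-W(h\hat a)+\tfrac12\hat c^{-2}h^2W''(h\hat a)\\
&\dot{\hat c}=h\hat cW'(h\hat a)+\tfrac12\hat c^{-1}h^3W'''(h\hat a)
\end{aligned}\right.
\end{equation}
The bound is stated up to the \emph{Ehrenfest time}, a small multiple of $h^{-1}\ln h^{-1}$, provided $\frac12\leq\bar C\leq2$.

To state our results we need three objects. The first is the manifold $\cM_N$ of \emph{multisolitons} $R=\sum_{k=1}^NQ_{\alpha_k,\gamma_k}$. Its tangent space at $R$ is $\partial_x\cK_R$, where $\cK_R$ is the span of the functions $Q_{\alpha_k,\gamma_k}$ and $xQ_{\alpha_k,\gamma_k}$ (see \S\ref{S:notation} for repeated summands).

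The second is the Hamiltonian flow of $E$ restricted to $\cM_N$. We call a curve $\tilde R(t)\in\cM_N$ an \emph{exact trajectory} if
\begin{equation}
\label{E:exact}
\partial_t\tilde R-\partial_xE'(\tilde R)\perp\cK_{\tilde R}
\end{equation}
This is a system of $2N$ ODEs. For $N=1$ it agrees with \eqref{E:hat} up to negligible terms.

The third is a choice of initial parameters. Let $\Pi$ be the projection onto the Hardy space $L^2_+$ of functions with nonnegative frequencies, let $G$ be the adjoint of multiplication by $x$ on $L^2_+$, and let
$$L_uk=2Dk-\Pi(uk)$$
be the Lax operator on $L_+^2$. Denote its negative eigenvalues by $-c_1(u)<-c_2(u)<\cdots$ and the normalized eigenfunctions by $\phi_j$, and put $a_j(u)=\Re\la G\phi_j,\phi_j\ra$. Sun \cite{Sun} showed that $(a_j,c_j)_{j\leq N}$ are global coordinates on $\cM_N$; for $Q_{a,c}$ they equal $(a,c)$. For $u$ near $\cM_N$, let $R[u]\in\cM_N$ be the multisoliton with coordinates $(a_j(u),c_j(u))_{j\leq N}$. Finally, set
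$$\cM_{N,K}=\{\,R\in\cM_N \;|\; K^{-1}\leq c_j(R)\leq K\text{ for all }j\,\}$$

\begin{theorem}[exact dynamics near multisolitons]
\label{T:main}
Let $W\in C_c^\infty(\R)$, $N\geq1$, $K\geq1$, and $\sigma\in\{0,\frac12\}$. There exist $\kappa,\mu,\epsilon_0>0$, independent of $h$, with the following property. Let $u$ solve (pBO) on $[0,T]$, and assume that
$$\delta=\dist_{H^\sigma}(u_0,\cM_{N,K})+h^{3/2}\quad\text{satisfies}\quad\delta e^{\mu hT}\leq\epsilon_0$$
Assume that the exact trajectory with $\tilde R(0)=R[u_0]$ remains in $\cM_{N,K}$ on $[0,T]$. Then, for $0\leq t\leq T$ and $j\leq N$,
$$\|u(t)-\tilde R(t)\|_{H^\sigma}\leq\kappa\delta e^{\mu ht}\,,\qquad |c_j(u(t))-c_j(\tilde R(t))|\leq\kappa h\delta e^{\mu ht}$$
\end{theorem}

No separation of the positions or of the speeds is assumed. Proposition \ref{P:ref} lets one check the hypothesis on $\tilde R$ from \eqref{E:ref}. For one soliton, we obtain the following extension of \cite[Theorem 1.1]{HZ}.

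\begin{corollary}[one soliton]
\label{C:one}
Let $K\geq2$, and let $S_K\in(0,\infty]$ be the time at which the solution of \eqref{E:ref} with data $(0,1)$ first leaves $K^{-1}\leq\bar C\leq K$. There exist $\kappa,\mu,\epsilon_0>0$ such that the following holds. Let $u$ solve (pBO), let $\delta=\|u_0-Q\|_{H^{1/2}}+h^{3/2}$, and let $(\hat a,\hat c)$ solve \eqref{E:hat} with data $(a_1(u_0),c_1(u_0))$. Then
$$\|u(t)-Q_{\hat a(t),\hat c(t)}\|_{H^{1/2}}\leq\kappa\delta e^{\mu ht}$$
as long as $ht\leq S_K$ and $\delta e^{\mu ht}\leq\epsilon_0$. If $W(0)\neq\frac12$, then $S_K=\infty$ for large $K$.
\end{corollary}

In \cite{HZ} the system \eqref{E:hat} is started at $(0,1)$, and this needs a correction. If $W=0$ and $u_0=Q_{0,1+\eta}$ with $\eta\sim h^{3/2}$, the soliton is displaced by $\eta t\sim h^{1/2}$ at time $h^{-1}$. So the initial speed has to be fitted to $u_0$.

For nonnegative potentials, transmitted solitons can be followed much longer.

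\begin{theorem}[beyond the Ehrenfest time]
\label{T:long}
Let $W\geq0$, and fix $R_0\in\cM_N$ with $c_N(R_0)>2W(0)$. There exist $\kappa,\nu,\epsilon_0>0$ such that the following holds. Let $u$ solve (pBO) with $\delta=\|u_0-R_0\|_{H^{1/2}}+h^{3/2}\leq\epsilon_0$, and let $\tilde R$ be the exact trajectory with $\tilde R(0)=R[u_0]$. Then
$$\|u(t)-\tilde R(t)\|_{H^{1/2}}\leq\kappa\delta(1+ht)\qquad\text{for }0\leq t\leq\nu h^{-1}\delta^{-1/2}$$
\end{theorem}

For data within $h^{3/2}$ of $R_0$, this time is of order $h^{-7/4}$.

One would like to remove the growth in time altogether, or to lower the floor $h^{3/2}$. Neither is possible, as we see by computing the remainder. Put
$$\Omega(A,X)=\frac{W(X)-W(A)-W'(A)(X-A)}{(X-A)^2}$$

\begin{theorem}[leading term of the remainder]
\label{T:profile}
Let $(\bar A,\bar C)$ solve \eqref{E:ref} with data $(0,1)$. Let $U_0\in C_c^\infty(\R)$, and let $U(s,X)$ solve
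\begin{equation}
\label{E:U}
\partial_sU=\partial_X\big(WU+4\bar C^{-1}\Omega(\bar A,X)\big)\,,\qquad U(0)=U_0
\end{equation}
Let $u$ solve (pBO) with $u_0(x)=Q(x)+h^2U_0(hx)$. For each $S>0$ and all small $h$, there are parameters $a(t)$, $c(t)$ such that, uniformly for $0\leq t\leq S/h$,
\begin{gather}
\label{E:prof1}
\|u(x,t)-Q_{a(t),c(t)}(x)-h^2U(ht,hx)\|_{H_x^{1/2}}=O(h^2)\\
\label{E:prof2}
\dist_{L^2}(u(t),\cM_1)=h^{3/2}\|U(ht)\|_{L^2}+O(h^2)
\end{gather}
\end{theorem}

Let $\Phi_s$ be the flow of $\dot X=W(X)$, and let $\Gamma(s)=\sup_X\Phi_s'(X)^{1/2}$. We say that $X_0$ is a \emph{zero of order $m$} if $W(X)=\lambda(X-X_0)^m+O(|X-X_0|^{m+1})$ with $\lambda>0$.

\begin{theorem}[optimality]
\label{T:sharp}
Let $W\not\equiv0$.
\begin{enumerate}
\item If $u_0=Q$, then $h^{-3/2}\dist_{L^2}(u(s/h),\cM_1)$ has a positive limit as $h\to0$, for every small $s>0$.
\item For every $s>0$,
$$\liminf_{h\to0}\ \sup_{\|u_0-Q\|_{H^{1/2}}\leq h^{3/2}}h^{-3/2}\dist_{L^2}(u(s/h),\cM_1)\geq\Gamma(s)$$
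and $\Gamma(s)\to\infty$ as $s\to\infty$. If $W$ has a zero of order $1$, then $\Gamma(s)\geq e^{\lambda s/2}$. If it has a zero of order $2$, then $\Gamma(s)\gtrsim s$.
\item Suppose that $W(0)\neq\frac12$ and that $W$ has a zero of order $m\in\{1,2\}$. There is $\theta>0$ such that, for every small $\epsilon>0$ and all $h\leq h_0(\epsilon)$, some solution with $\|u_0-Q\|_{H^{1/2}}\lesssim\epsilon$ satisfies $\dist_{L^2}(u(t),\cM_1)\geq\theta$ at some time $t$. One has $ht\lesssim\ln\epsilon^{-1}$ if $m=1$, and $ht\lesssim\epsilon^{-1/2}$ if $m=2$.
\end{enumerate}
\end{theorem}

Thus the exponential growth in Theorem \ref{T:main} and the linear growth in Theorem \ref{T:long} both occur. By (3), both time scales are of the right order when $h$ is small compared with the perturbation. We do not determine the best $\mu$, nor the longest time of validity for data as close as $h^{3/2}$.

The proofs in \cite{Z,HZ} use orthogonality conditions and the linearized equation. We instead split $\Pi u$ into its projection on the first $N$ eigenfunctions of $L_u$ and a remainder $r$. The free flow conserves $\|r\|_{L^2}$ and moves the coordinates $(a_j,c_j)$ linearly, however large $r$ is. So every error term carries a derivative of $V$. The key point is that in the equation for the speeds, the dependence on $r$ carries \emph{two} derivatives of $V$. To allow crossings we work with the $N\times N$ compressions of $L_u$ and $G$ in a moving basis, and never diagonalize them.

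Using spectral data as modulation parameters goes back to the formal perturbation theory of Kaup \& Newell \cite{KN}; Matsuno \cite{Mat} developed a formal theory for perturbed (BO) multisolitons. The moving basis is a variant of Kato's adiabatic transport \cite{Kato}. The identities for the unperturbed equation are due to Nakamura \cite{Nak}, Bock \& Kruskal \cite{BK}, Wu \cite{Wu}, Sun \cite{Sun}, G\'erard \cite{Ger}, and Killip, Laurens \& Vi\c{s}an \cite{KLV}. The vanishing of $r$ as a characterization of multisolitons appears in \cite{Sun,BKV1}. We reprove what we need, since we require uniform bounds.

In \S\ref{S:notation} we fix notation, and in \S\ref{S:spectral} we recover $u$ from the compressed operators. The commutators with $V$ are treated in \S\ref{S:comm}, and the modulation equations in \S\ref{S:mod}. Theorem \ref{T:main} and Corollary \ref{C:one} are proved in \S\ref{S:exact}, Theorem \ref{T:long} in \S\ref{S:long}, and Theorems \ref{T:profile} and \ref{T:sharp} in \S\ref{S:sharp}.

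\section{Notation and basic computations}
\label{S:notation}

We use $\hat k(\xi)=\int e^{-ix\xi}k\,dx$ and $\la k_1,k_2\ra=\int k_1\bar k_2$. An unlabeled norm is the $L^2$ norm or the matrix norm. We write $\Pi_-=1-\Pi$, $T_bk=\Pi(bk)$, and $\{A,B\}=AB+BA$. For real $u\in L^2$, set $q=\Pi u$, so that $u=q+\bar q$, and $L=L_u=2D-T_u$. Since $T_u:H_+^1\to L_+^2$ is compact, $L$ is self-adjoint on $H^1_+$ with essential spectrum $[0,\infty)$.

For $k\in L^2_+$ with $\hat k\in H^1(0,\infty)$, define
$$Ik=\hat k(0+)\,,\qquad \widehat{Gk}(\xi)=i\partial_\xi\hat k(\xi)\quad(\xi>0)$$
Let $\cD^n$ be the space of such $k$ with $k,Gk\in H^n$. Integration by parts in $\xi$ gives
\begin{equation}
\label{E:G}
xk=Gk+\tfrac i{2\pi}Ik\,,\qquad \la Gk_1,k_2\ra-\la k_1,Gk_2\ra=-\tfrac i{2\pi}Ik_1\,\overline{Ik_2}
\end{equation}
If $b\in L^2$ and $k\in\cD^1$, the first identity shows that $xbk\in L^2$. Hence $T_bk\in\cD^0$ and
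\begin{equation}
\label{E:GT}
[G,T_b]k=\tfrac i{2\pi}(Ik)\Pi b\,,\quad IT_bk=\textstyle\int bk\,,\quad [G,\partial_x]=-1\,,\quad I\partial_x=0
\end{equation}
In particular,
\begin{equation}
\label{E:GL}
[G,L]k=2ik-\tfrac i{2\pi}(Ik)q\,,\qquad ILk=-\la k,q\ra
\end{equation}

For $\zeta\notin[0,\infty)$, the map $2D-\zeta:\cD^1\to\cD^0$ is an isomorphism, and $T_u:\cD^1\to\cD^0$ is compact by \eqref{E:GT}. So $L-\zeta:\cD^1\to\cD^0$ is invertible unless $\zeta$ is an eigenvalue. The Riesz projection of a negative eigenvalue therefore maps $\cD^0$ to $\cD^1$, and depends smoothly on $u\in L^2$ as such a map. It has finite rank and $\cD^0$ is dense, so its range lies in $\cD^1$. For $u\in H^\infty$ the same holds in every $\cD^n$.

If $\phi\in\cD^1$, $\|\phi\|=1$, and $L\phi=-c\phi$, then \eqref{E:GL} and $\la[G,L]\phi,\phi\ra=0$ give Wu's identities
\begin{equation}
\label{E:Wu}
c|I\phi|^2=4\pi\,,\qquad |\la q,\phi\ra|^2=4\pi c
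\end{equation}
Thus negative eigenvalues are simple, and $a_j(u)$, $c_j(u)$ are continuous in $u\in L^2$ where defined.

Let $R=\sum_kQ_k$ with $Q_k=Q_{\alpha_k,\gamma_k}$. Put $z_k=\alpha_k-i/\gamma_k$ and $p=\prod_k(x-z_k)$. Then $\Pi R=2ip'/p$, which identifies $\cM_N$ with the monic polynomials of degree $N$ having all zeros in the lower half-plane. Define
\begin{gather*}
\cK_R^+=\{\,p_1/p\;|\;\deg p_1<N\,\}\\
\cK_R=\Re\cK_R^+=\{\,p_1/|p|^2\;|\;p_1\text{ real},\ \deg p_1<2N\,\}
\end{gather*}
Varying $p$ shows that the tangent space is $\partial_x\cK_R$. The form $\la\partial_x\cdot,\cdot\ra$ is nondegenerate on $\cK_R$, because $\la\partial_x\Re k,\Re(ik)\ra=\frac12\la Dk,k\ra$ for $k\in\cK_R^+$. So \eqref{E:exact} is a smooth ODE on $\cM_N$. The free vector field $\cN(u)=\partial_x(Du-\frac12u^2)$ is tangent to $\cM_N$, since
$$DR-\tfrac12R^2=-\sum_k\gamma_kQ_k-\sum_{j<k}Q_jQ_k\in\cK_R$$

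The inner function $\Theta=\bar p/p$ satisfies $-2i\Theta'=R\Theta$, so $L_R(\Theta k)=2\Theta Dk$. Hence $L_R\geq0$ on $\Theta L^2_+$. The orthogonal complement $\cK_R^+$ is invariant, and by \eqref{E:Wu} it carries $N$ negative eigenvalues. Since $\Pi R\in\cK_R^+$, we also have $\|R\|^2=8\pi\sum c_j(R)$.

Lastly, \eqref{E:ref} conserves $\mathcal I=\bar C^2-2\bar CW(\bar A)$, and
\begin{equation}
\label{E:refcons}
\dot{\bar A}^2=W(\bar A)^2+\mathcal I\,,\qquad\ddot{\bar A}=W(\bar A)W'(\bar A)
\end{equation}
A solution with $\bar C(0)>0$ keeps $\bar C$ in a compact subset of $(0,\infty)$ on bounded time intervals, and for all time if $\mathcal I\neq0$. If $\mathcal I>0$, then $\dot{\bar A}\geq\mathcal I^{1/2}$.

\section{Spectral estimates}
\label{S:spectral}

Fix $N$ and $K$. Implicit constants may depend on $N$, $K$, $W$, but never on $h$. Let $\cU$ be the set of real $u$ with $\|u\|^2<16\pi NK$ such that $L_u$ has exactly $N$ eigenvalues in $(-\frac{3K}2,-\frac2{3K})$ and all its other spectrum in $(-\frac1{3K},\infty)$. The bound $|\la T_bk,k\ra|\lesssim\|b\|\|k\|\|D^{1/2}k\|$ gives a constant $C_0$ with
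\begin{equation}
\label{E:form}
\la(L_u+C_0)k,k\ra\sim\|k\|_{H^{1/2}}^2\qquad(u\in\cU)
\end{equation}
By the min-max principle, $\cU$ is open in $L^2$ and contains an $\epsilon_1$-neighborhood of $\cM_{N,K}$ for some $\epsilon_1>0$.

Let $\Sigma$ be the circle with diameter $[-2K,-\frac1{2K}]$. For $\zeta\in\Sigma$, the resolvent $(L_u-\zeta)^{-1}:L^2_+\to H^1_+$ is bounded and Lipschitz in $u\in\cU$ for the $L^2$ norm, uniformly. The same then holds for the spectral projection $P=P_u$ on the $N$ eigenvalues inside $\Sigma$.

A \emph{frame} for $u\in\cU$ is an orthonormal basis $\Psi=(\psi_1,\dots,\psi_N)$ of the range of $P$. We view it as a row vector, or as an isometry $\mathbb C^N\to L^2_+$. Its \emph{data} are the two matrices and the column vector
$$\Lambda=-\Psi^*L\Psi\,,\qquad M=\Psi^*G\Psi\,,\qquad e=(I\Psi)^*$$
We also put
$$r=(1-P)q\,,\qquad g=(1-P)G\Psi=G\Psi-\Psi M$$
For a row vector $Y$, the unique solution of $LZ+Z\Lambda=(1-P)Y$ with $PZ=0$ is
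$$Z=\cR Y=\frac1{2\pi i}\oint_\Sigma(L-\zeta)^{-1}Y(\Lambda+\zeta)^{-1}\,d\zeta$$
as one sees in an eigenbasis. The map $\cR$ is uniformly bounded from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$. As a map $L^2\to H^1$ it is Lipschitz in $(u,\Lambda)$. None of these bounds involves the gaps between the $c_j$.

\begin{lemma}[reconstruction]
\label{L:recon}
For $u\in\cU$ and any frame,
\begin{gather}
\label{E:CM}
M-M^*=-\tfrac i{2\pi}ee^*\,,\qquad \Lambda M-M\Lambda=2i-\tfrac i{2\pi}\Lambda ee^*\\
\label{E:recon}
q=\Psi\Lambda e+r\,,\qquad g=\tfrac i{2\pi}\cR(re^*)\,,\qquad \Psi=(\tfrac i{2\pi}e^*+g)(x-M)^{-1}
\end{gather}
Moreover $|e|\lesssim1$ and $\|g\|_{H^1}\lesssim\|r\|$. The eigenvalues $z_k$ of $M$ satisfy $-\Im z_k\sim1$, and for real $x$,
\begin{equation}
\label{E:res}
\|(x-M)^{-1}\|\lesssim\sum_k(1+|x-\Re z_k|)^{-1}
\end{equation}
\end{lemma}

\begin{proof}
The first formula in \eqref{E:CM} and the last in \eqref{E:recon} follow from \eqref{E:G}. By \eqref{E:GL},
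$$\Psi^*q=\Lambda e\,,\qquad LG\Psi+G\Psi\Lambda=-2i\Psi+\tfrac i{2\pi}qe^*$$
Applying $\Psi^*$ and $1-P$ to the second equation gives the remaining identities. The bounds on $e$ and $g$ follow.

Let $Mv=zv$ with $|v|=1$. The first relation in \eqref{E:CM} gives $\Im z=-|e^*v|^2/4\pi$ and $M^*v=zv+\frac i{2\pi}(e^*v)e$. Testing the second relation on $v$, we find
$$1=(\Im z)\,v^*\Lambda v+\tfrac1{2\pi}\Re\big((v^*\Lambda e)(e^*v)\big)\leq\tfrac1{2\pi}|\Lambda e|\,|e^*v|$$
Therefore
\begin{equation}
\label{E:Imz}
\pi|\Lambda e|^{-2}\leq-\Im z\leq|e|^2/4\pi
\end{equation}
Now put $M$ in upper triangular form by a unitary matrix. Its entries above the diagonal equal those of $M-M^*$, so they are bounded. The finite Neumann series for $(x-M)^{-1}$ gives \eqref{E:res}.
\end{proof}

The relations \eqref{E:CM} are those of a Calogero-Moser pair. The next lemma is a form of Sun's inverse formula \cite{Sun}. A frame for a multisoliton $R$ is just an orthonormal basis of $\cK_R^+$, and it has $r=0$, $g=0$.

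\begin{lemma}
\label{L:inverse}
If $\Lambda>0$, $M$, $e$ satisfy \eqref{E:CM}, then exactly one $R\in\cM_N$ has a frame with these data. It is given by $\Pi R=2i\tr(x-M)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{E:Imz}, the eigenvalues of $M$ lie in the lower half-plane, so the formula defines a multisoliton $R$. Let $\Psi=\frac i{2\pi}e^*(x-M)^{-1}$. Its entries lie in $\cK_R^+$, and by \eqref{E:CM},
$$\Psi^*\Psi=\tfrac i{2\pi}\int\big[(x-M)^{-1}-(x-M^*)^{-1}\big]\,dx=1$$
So $\Psi$ is a frame for $R$. By \eqref{E:G}, $G\Psi=\Psi M$ and $I\Psi=e^*$. Multiplying the second relation in \eqref{E:CM} by $(x-M)^{-1}$ and taking the trace gives $\Psi\Lambda e=\Pi R$.

Let $\Lambda_0=-\Psi^*L_R\Psi$. By Lemma \ref{L:recon}, $\Lambda_0e=\Lambda e$, and $\Lambda_0$ also satisfies \eqref{E:CM}. Thus the Hermitian matrix $\Lambda-\Lambda_0$ annihilates $e$ and commutes with $M$. This gives $\Psi(\Lambda-\Lambda_0)=0$, so $\Lambda_0=\Lambda$. Uniqueness follows from \eqref{E:recon}.
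\end{proof}

In an eigenbasis with $e_j>0$, the relations \eqref{E:CM} are equivalent to
\begin{equation}
\label{E:eigen}
e_j=\sqrt{\frac{4\pi}{c_j}}\,,\qquad M_{jj}=a_j-\frac i{c_j}\,,\qquad M_{jk}=\frac{2i}{c_k-c_j}\sqrt{\frac{c_j}{c_k}}\quad(j\neq k)
\end{equation}
with $a_j$ real. So $(a_j,c_j)$ are indeed coordinates on $\cM_N$. For $u\in\cU$, the multisoliton $R[u]$ lies in $\cU$, and every frame for $u$ has the same data as some frame for $R[u]$.

We measure frames in the norm $\|k\|_\cX=\|k\|_{H^1}+\|\hat k\|_{L^\infty}$.

\begin{lemma}[stability]
\label{L:stab}
Let $u\in\cU$ and $\tilde R\in\cU\cap\cM_N$ have frames $\Psi$ and $\tilde\Psi$, and let $\sigma\in\{0,\frac12\}$. Then $\|\Psi\|_\cX\lesssim1$ and
$$\|u-\tilde R\|_{H^\sigma}+\|\Psi-\tilde\Psi\|_\cX\lesssim\|\Lambda-\tilde\Lambda\|+\|M-\tilde M\|+|e-\tilde e|+\|r\|_{H^\sigma}$$
Also $\|r\|_{H^\sigma}\lesssim\|u-\tilde R\|_{H^\sigma}$. In particular, $\|u-R[u]\|_{H^\sigma}\sim\|r\|_{H^\sigma}$.
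\end{lemma}

\begin{proof}
By \eqref{E:res}, $(x-M)^{-1}$ and its derivative are bounded in $L^2\cap L^\infty$. Its Fourier transform is $-2\pi ie^{-i\xi M}\mathbf 1_{\xi>0}$. This is bounded, because $\Im M\leq0$ makes $e^{-i\xi M}$ a contraction for $\xi\geq0$. The products
$$g(x-M)^{-1}\,,\qquad(x-M)^{-1}(M-\tilde M)(x-\tilde M)^{-1}$$
have $H^1\cap L^1$ norms $O(\|r\|)$ and $O(\|M-\tilde M\|)$. The first two claims now follow from \eqref{E:recon}. For the third, write $r=(1-P)(q-\tilde q)+(\tilde P-P)\tilde q$.
\end{proof}

\section{Commutator estimates}
\label{S:comm}

We begin with the Lax pair, in the form used in \cite{KLV}.

\begin{lemma}
\label{L:Lax}
For real $u\in H^\infty$, the skew-symmetric operator $B=iD^2-T_q\partial_x-\partial_xT_{\bar q}$ satisfies
$$Bq=\Pi\cN(u)\,,\qquad[B,L]=-T_{\cN(u)}\,,\qquad[G,B]=-L\,,\qquad IB=0$$
\end{lemma}

\begin{proof}
The first identity follows from $\Pi(u^2)=q^2+2T_{\bar q}q$. The part of $[B,L]$ that is linear in $u$ is
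$$iT_{u''}+2iT_{u'}\partial_x-2iT_{q'}\partial_x-2i\partial_xT_{\bar q'}=iT_{q''-\bar q''}=-T_{\partial_xDu}$$
Since $T_{\bar q}T_b=T_{\bar qb}$ and $T_bT_q=T_{bq}$, the quadratic part is
$$[T_q\partial_x+\partial_xT_{\bar q},T_q+T_{\bar q}]=T_{qq'+\bar q\bar q'+(|q|^2)'}=T_{uu'}$$
The last two identities follow from \eqref{E:GT}, using $\Pi\bar q=0$ and $\int qk'=0$ for $k\in H^1_+$.
\end{proof}

We will use three different potentials. So let $V_*\in H^\infty$ be any real function with
\begin{equation}
\label{E:adm}
\int|\xi|^n|\hat V_*(\xi)|\,d\xi\lesssim h^n\qquad(n=1,2)
\end{equation}
Define the skew-symmetric operator $A$ on $L^2_+$, the Hankel operator $\cH:L^2_-\to L^2_+$, and the operator $\cC$ on $L^2_+$ by
$$A=T_{V_*}\partial_x+\tfrac12T_{V_*'}\,,\qquad\cH k=\partial_x\Pi(V_*k)\,,\qquad\cC k=\cH\Pi_-(uk)$$

\begin{lemma}
\label{L:transport}
For real $u\in H^\infty$,
\begin{gather*}
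\Pi(V_*u)_x=Aq+\tfrac12T_{V_*'}q+\cH\bar q\\
-T_{(V_*u)_x}=[A,L]+\tfrac12\{T_{V_*'},L\}-\cC-\cC^*\\
[G,A]k=-T_{V_*}k+\tfrac i{4\pi}(Ik)\Pi V_*'\,,\qquad IAk=-\tfrac12\textstyle\int V_*'k
\end{gather*}
\end{lemma}

\begin{proof}
The first line is immediate from $u=q+\bar q$, and the last follows from \eqref{E:GT}. For the second, let $A_0=V_*\partial_x+\frac12V_*'$ on the whole line. Inserting $\Pi=1-\Pi_-$ between factors, we have
\begin{align*}
2[A,D]&=-\{T_{V_*'},D\}\\
[A,T_u]&=T_{V_*u'}-\Pi A_0\Pi_-u+\Pi u\Pi_-A_0\\
T_{V_*'u}&=\tfrac12\{T_{V_*'},T_u\}+\tfrac12(\Pi V_*'\Pi_-u+\Pi u\Pi_-V_*')
\end{align*}
Combining these,
$$-T_{(V_*u)_x}-[A,L]=\tfrac12\{T_{V_*'},L\}-\Pi\partial_xV_*\Pi_-u+\Pi u\Pi_-V_*\partial_x$$
The last two terms are $-\cC$ and $-\cC^*$.
\end{proof}

\begin{lemma}
\label{L:Hankel}
The operators $\cH$ and $\cH^*$ map $L^2$ to $H^1$ with norm $O(h)$. Moreover,
$$\|\cC\|_{L^2\to L^2}\lesssim h\|u\|\,,\qquad|\la\cC k_1,k_2\ra|\lesssim h^2\|u\|\|k_1\|\|\hat k_2\|_{L^\infty}$$
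\end{lemma}

\begin{proof}
We have
$$\widehat{\cH k}(\xi)=\frac{i\xi}{2\pi}\int_0^\infty\hat V_*(\xi+\eta)\hat k(-\eta)\,d\eta\qquad(\xi>0)$$
Both $\xi$ and $\eta$ are at most $\xi+\eta$, so the first claim follows from Schur's test and \eqref{E:adm}. Then $\|\cC^*k\|\leq\|u\|\|\cH^*k\|_{L^\infty}\lesssim h\|u\|\|k\|$. The last bound follows from $\|\widehat{uk_1}\|_{L^\infty}\leq\|u\|\|k_1\|$ and
$$\int_0^\infty\!\!\int_0^\infty\xi|\hat V_*(\xi+\eta)|\,d\eta\,d\xi\lesssim h^2\qedhere$$
\end{proof}

The next lemma takes the place of a Taylor expansion of $V$ about the solitons. For real $\varphi\in C_c^\infty$ and a matrix $M$ with $\Im M\leq0$, define
$$\varphi[M]=\frac1{2\pi}\int_0^\infty\big(\hat\varphi(-\xi)e^{-i\xi M}+\hat\varphi(\xi)e^{i\xi M^*}\big)\,d\xi$$
For real diagonal $M$ this is $\varphi(M)$.

\begin{lemma}
\label{L:compress}
If $\Im M\leq0$ and $\Im\tilde M\leq0$, then $\|\varphi[M]-\varphi[\tilde M]\|\lesssim\|\xi\hat\varphi\|_{L^1}\|M-\tilde M\|$. For any frame for $u\in\cU$,
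$$\|\Psi^*T_\varphi\Psi-\varphi[M]\|\lesssim\|\xi\hat\varphi\|_{L^1}\|r\|$$
\end{lemma}

\begin{proof}
Duhamel's formula for contraction semigroups gives $\|e^{-i\xi M}-e^{-i\xi\tilde M}\|\leq\xi\|M-\tilde M\|$, hence the first bound. The contractions $S_\xi k=\Pi(e^{-i\xi x}k)$, $\xi\geq0$, form a semigroup with generator $-iG$, and
$$T_\varphi=\frac1{2\pi}\int_0^\infty\big(\hat\varphi(-\xi)S_\xi+\hat\varphi(\xi)S_\xi^*\big)\,d\xi$$
Since $G\Psi-\Psi M=g$,
$$S_\xi\Psi-\Psi e^{-i\xi M}=-i\int_0^\xi S_\eta\,g\,e^{-i(\xi-\eta)M}\,d\eta$$
This has norm $O(\xi\|r\|)$, which gives the second bound.
\end{proof}

\section{The modulation equations}
\label{S:mod}

In this section $u\in C(J;H^1)$ takes values in $\cU$, where $J$ is a compact interval, and solves
\begin{equation}
\label{E:forced}
\partial_tu=\cN(u)+(V_*u)_x+f
\end{equation}
Here $f\in C(J;L^2)$ is real, and $V_*\in C(J;H^\infty)$ satisfies \eqref{E:adm} at each time. Given a frame, define
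\begin{gather*}
\cE=\tfrac12\{T_{V_*'},L\}-\cC-\cC^*-T_f\,,\qquad F=\tfrac12T_{V_*'}q+\cH\bar q+\Pi f\\
Z=-\cR(\cE\Psi)\,,\qquad b=\Psi^*\Pi V_*'\,,\qquad\mathcal S=(1-P)F-Z\Lambda e
\end{gather*}

\begin{proposition}[modulation equations]
\label{P:mod}
Any frame at the initial time extends to a continuous family of frames $\Psi(t)$ for which
\begin{align}
\label{E:Ldot}
\dot\Lambda&=-\Psi^*\cE\Psi\\
\label{E:edot}
\Lambda\dot e&=\Psi^*F+Z^*r-\dot\Lambda e\\
\label{E:Mdot}
\dot M&=\Lambda-\Psi^*T_{V_*}\Psi+Z^*g+g^*Z+\tfrac i{4\pi}(be^*-eb^*)-\tfrac i{2\pi}e\dot e^*
\end{align}
Moreover,
\begin{equation}
\label{E:rnorm}
\frac d{dt}\|r\|^2=2\Re\la\mathcal S,r\ra\,,\qquad\frac d{dt}\la Lr,r\ra=\la\cE r,r\ra+2\Re\la\mathcal S,Lr\ra
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $u\in C^1(J;H^\infty)$. With $\cB=B+A$, Lemmas \ref{L:Lax} and \ref{L:transport} give
$$\partial_tL=[\cB,L]+\cE\,,\qquad\partial_tq=\cB q+F$$
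By \S\ref{S:notation}, there is a family of frames $\Psi_0(t)$ that starts at the given frame and is $C^1$ in every $\cD^n$. The matrix $\Psi_0^*(\partial_t\Psi_0-\cB\Psi_0)$ is skew-Hermitian. Hence the solution of
$$\dot O=-\Psi_0^*(\partial_t\Psi_0-\cB\Psi_0)O\,,\qquad O=1\text{ initially}$$
is unitary. The frame $\Psi=\Psi_0O$ satisfies $\partial_t\Psi=\cB\Psi+Z_1$ with $PZ_1=0$.

Differentiating $L\Psi=-\Psi\Lambda$ gives
$$LZ_1+Z_1\Lambda+\Psi\dot\Lambda=-\cE\Psi$$
This proves \eqref{E:Ldot} and $Z_1=Z$. Differentiating $\Lambda e=\Psi^*q$ gives \eqref{E:edot}. Next,
$$\dot M=\Psi^*[G,\cB]\Psi+Z^*g+\Psi^*GZ$$
The first term equals $\Lambda-\Psi^*T_{V_*}\Psi+\frac i{4\pi}be^*$. By \eqref{E:G}, the last equals $g^*Z-\frac i{2\pi}e\,IZ$. Also $IZ=\dot e^*-I\cB\Psi=\dot e^*+\frac12b^*$. This proves \eqref{E:Mdot}. Finally, differentiating $r=q-\Psi\Psi^*q$ gives
\begin{equation}
\label{E:rdot}
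\partial_tr=\cB r+\mathcal S-\Psi Z^*r
\end{equation}
Since $\cB$ is skew and $r,Lr\perp\Psi$, \eqref{E:rnorm} follows.

In general, let $u_n$ be a mollification of $u$ in $x$. For large $n$ it takes values in $\cU$ and belongs to $C^1(J;H^\infty)$. It solves \eqref{E:forced} with a forcing $f_n\to f$ in $C(J;L^2)$, because $uu_x\in C(J;L^2)$. Choose initial frames converging to the given one. The right sides of \eqref{E:Ldot}--\eqref{E:Mdot} are bounded uniformly in $n$, so the data converge uniformly along a subsequence. By \eqref{E:recon}, the frames then converge uniformly in $\cX$ to frames for $u$ with the limiting data, and $r_n\to r$ in $C(J;H^1)$. All the identities pass to the limit.
\end{proof}

Put $n_0=\|r\|$ and $n_{1/2}=\la(L+C_0)r,r\ra^{1/2}$. By \eqref{E:form}, $n_\sigma\sim\|r\|_{H^\sigma}$.

\begin{lemma}[remainder estimate]
\label{L:rad}
Assume also that $\|f\|_{H^1}\lesssim h$. Then for $\sigma\in\{0,\frac12\}$, with $R=R[u(t)]$,
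$$\frac d{dt}n_\sigma^2\lesssim hn_\sigma^2+n_\sigma\dist_{H^1}\big((V_*R)_x+f,\ \partial_x\cK_R\big)$$
\end{lemma}

\begin{proof}
The operator $T_{V_*'}$ has norm $O(h)$ on $H^s_+$ for $0\leq s\leq1$. With Lemma \ref{L:Hankel}, this gives $|\la\cE r,r\ra|\lesssim h\|r\|_{H^{1/2}}^2$. By \eqref{E:rnorm}, it remains to estimate $\|\mathcal S\|_{H^\sigma}$.

Fix $t$, and let $\Psi_R$ be the frame for $R$ with the same data as $\Psi$. A subscript $R$ will mean that $(u,\Psi)$ is replaced by $(R,\Psi_R)$, with $V_*$ and $f$ unchanged. By Lemma \ref{L:stab}, $\|u-R\|_{H^\sigma}+\|\Psi-\Psi_R\|_\cX\lesssim n_\sigma$. Lemma \ref{L:Hankel} then gives
\begin{gather*}
\|\cE\|_{H^1\to L^2}+\|F_R\|_{H^1}\lesssim h\\
\|\cE-\cE_R\|_{H^1\to L^2}+\|F-F_R\|_{H^\sigma}\lesssim hn_\sigma
\end{gather*}
Since $P$ and $\cR$ are bounded and Lipschitz as maps $L^2\to H^1$, it follows that $\|\mathcal S-\mathcal S_R\|_{H^\sigma}\lesssim hn_\sigma$.

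The quantity $\mathcal S_R=\mathcal S_R(f)$ is affine in $f$, and $\|\mathcal S_R(f)-\mathcal S_R(f_1)\|_{H^1}\lesssim\|f-f_1\|_{H^1}$. Suppose that $(V_*R)_x+f_1\in\partial_x\cK_R$. Then $\cN(R)+(V_*R)_x+f_1$ is the velocity of a smooth curve in $\cM_N$ through $R$. Along that curve $r\equiv0$, so \eqref{E:rdot} gives $\mathcal S_R(f_1)=0$. Minimizing over $f_1$ completes the proof.
\end{proof}

To compute this distance, note that
$$\Omega(A,X)=\int_0^1(1-\tau)W''(A+\tau(X-A))\,d\tau$$
By Minkowski's inequality, $\Omega_X=\partial_X\Omega$ and $\partial_A\Omega_X$ are bounded in every $H^n_X$, uniformly in $A$.

\begin{lemma}
\label{L:source}
For $R=\sum_kQ_{\alpha_k,\gamma_k}\in\cU$,
$$\dist_{H^1}\Big((VR)_x-4h^3\sum_k\gamma_k^{-1}\Omega_X(h\alpha_k,hx),\ \partial_x\cK_R\Big)\lesssim h^3$$
In particular, $\dist_{H^1}((VR)_x,\partial_x\cK_R)\lesssim h^{5/2}$.
\end{lemma}

\begin{proof}
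Consider one summand $Q_k$. Write $y=x-\alpha_k$, $\beta=1/\gamma_k$, and $\omega(x)=\Omega(h\alpha_k,hx)$. By Lemma \ref{L:recon}, $\beta\sim1$. We have
$$V=V(\alpha_k)+V'(\alpha_k)y+h^2y^2\omega\,,\qquad y^2Q_k=4\beta-\beta^2Q_k$$
Since $Q_k,yQ_k\in\cK_R$, it follows that
$$VQ_k\equiv4\beta h^2\omega-\beta^2h^2(\omega-\omega(\alpha_k))Q_k\pmod{\cK_R}$$
The last term is $O(h^3)$ in $H^2$, because $\omega'$ and $\omega''$ are $O(h)$. Now differentiate and sum over $k$. The second claim follows since $\|\Omega_X(A,h\,\cdot)\|_{H^1}\lesssim h^{-1/2}$.
\end{proof}

\section{Exact dynamics for (pBO)}
\label{S:exact}

Let $\tilde R$ be an exact trajectory in $\cU$. It solves \eqref{E:forced} with $V_*=V$ and the forcing $\tilde f=\partial_t\tilde R-\partial_xE'(\tilde R)$, which is orthogonal to $\cK_{\tilde R}$. The real and imaginary parts of $\tilde\psi_j$ and of $\tilde\psi_j\overline{\tilde\psi_k}$ lie in $\cK_{\tilde R}$. Hence
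\begin{equation}
\label{E:drop}
\tilde\Psi^*\Pi\tilde f=0\,,\qquad\tilde\Psi^*T_{\tilde f}\tilde\Psi=0\,,\qquad\tilde r=0\,,\qquad\tilde g=0
\end{equation}
So $\tilde f$ drops out of \eqref{E:Ldot}--\eqref{E:Mdot}, and the data of $\tilde R$ obey the same equations as those of a solution of (pBO). In particular they have bounded derivatives, and $\tilde R$ can be continued as long as it stays in $\cM_{N,K}$.

\begin{proof}[Proof of Theorem \ref{T:main}]
For small $\epsilon_0$ we have $u_0\in\cU$. By Lemma \ref{L:stab}, $n_\sigma(0)$ and $\|u_0-\tilde R(0)\|_{H^\sigma}$ are $O(\delta)$. We work on the maximal subinterval $[0,T']$ of $[0,T]$ on which $\|u-\tilde R\|\leq\epsilon_1/2$. There $u\in\cU$.

Apply Proposition \ref{P:mod} to $u$ and to $\tilde R$ with $V_*=V$, starting from eigenbases with the same data. By Lemmas \ref{L:rad} and \ref{L:source}, $\frac d{dt}n_\sigma^2\lesssim hn_\sigma^2+h^4$. Therefore, for some $\mu_1>0$,
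\begin{equation}
\label{E:nbound}
n_\sigma(t)\lesssim\delta e^{\mu_1ht}
\end{equation}
Define
\begin{equation}
\label{E:d}
d=h^{-1}\|\Lambda-\tilde\Lambda\|+\|M-\tilde M\|+|e-\tilde e|\,,\qquad\Delta=d+\|r\|
\end{equation}
Then $d(0)=0$, and $\|u-\tilde R\|+\|\Psi-\tilde\Psi\|_\cX\lesssim\Delta$ by Lemma \ref{L:stab}.

Since $L\Psi=-\Psi\Lambda$, equation \eqref{E:Ldot} reads
\begin{equation}
\label{E:Ldot2}
\dot\Lambda=\tfrac12\{\Psi^*T_{V'}\Psi,\Lambda\}+\Psi^*(\cC+\cC^*)\Psi
\end{equation}
The matrix $\Psi^*T_{V'}\Psi$ is $O(h)$. By Lemma \ref{L:compress}, it differs from $\tilde\Psi^*T_{V'}\tilde\Psi$ by $O(h^2\Delta)$. The matrix $\Psi^*\cC\Psi$ is real-trilinear in $(u,\Psi,\Psi)$. By the last bound in Lemma \ref{L:Hankel}, it is $O(h^2)$ and differs from its counterpart for $\tilde R$ by $O(h^2\Delta)$. Since $\|\Lambda-\tilde\Lambda\|\leq hd$, we obtain
$$\|\dot\Lambda\|\lesssim h\,,\qquad\|\dot\Lambda-\dot{\tilde\Lambda}\|\lesssim h^2\Delta$$

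For the other two equations, one power of $h$ suffices. We have $\|Z\|\lesssim h$, so the terms $Z^*r$, $Z^*g$, $g^*Z$ are $O(h\|r\|)$. The vectors $\Psi^*F$ and $b$ are $O(h)$ and differ from their counterparts by $O(h\Delta)$. For $b$ this uses $|b|\lesssim\|\widehat{V'}\|_{L^1}\|\hat\Psi\|_{L^\infty}$. Thus \eqref{E:edot} gives
$$|\dot e|\lesssim h\,,\qquad|\dot e-\dot{\tilde e}|\lesssim h\Delta$$
By Lemma \ref{L:compress} again, $\Psi^*T_V\Psi-\tilde\Psi^*T_V\tilde\Psi=O(h\Delta)$. So \eqref{E:Mdot} gives
$$\|\dot M-\dot{\tilde M}\|\lesssim\|\Lambda-\tilde\Lambda\|+h\Delta\lesssim h\Delta$$

Altogether, $d(t)\lesssim h\int_0^t(d+\|r\|)\,dt'$. By \eqref{E:nbound} and Gronwall's inequality,
\begin{equation}
\label{E:dbound}
d(t)+n_\sigma(t)\lesssim\delta e^{\mu ht}
\end{equation}
for some $\mu\geq\mu_1$. Lemma \ref{L:stab} now gives the first estimate of the theorem on $[0,T']$. The second holds because the $c_j$ are the ordered eigenvalues of $\Lambda$. If $\kappa\epsilon_0<\epsilon_1/2$, then $T'=T$.
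\end{proof}

The exact trajectory follows $N$ uncoupled copies of \eqref{E:ref}, even when their speeds cross.

\begin{proposition}[reference dynamics]
\label{P:ref}
Let $\tilde R$ be an exact trajectory whose initial coordinates satisfy $c_j-c_{j+1}\geq\theta>0$ for $j<N$. Let $(\bar A_j,\bar C_j)$ solve \eqref{E:ref} with data $(ha_j,c_j)$, and suppose that $2/K\leq\bar C_j\leq K/2$ on $[0,S]$ for all $j$. If $h$ is small in terms of $W,N,K,S,\theta$, then $\tilde R(t)\in\cM_{N,K}$ for $0\leq t\leq S/h$. In the frame that starts from an eigenbasis,
$$\|h\tilde M(t)-\diag\bar A_j(ht)\|+\|\tilde\Lambda(t)-\diag\bar C_j(ht)\|\lesssim_{S,\theta}h$$
\end{proposition}

\begin{proof}
At $t=0$ the bound follows from \eqref{E:eigen}. Since $\tilde r=0$, Lemma \ref{L:compress} gives $\tilde\Psi^*T_V\tilde\Psi=W[h\tilde M]$ and $\tilde\Psi^*T_{V'}\tilde\Psi=hW'[h\tilde M]$. While $\tilde R\in\cM_{N,K}$, equations \eqref{E:Mdot} and \eqref{E:Ldot2} therefore become, with $s=ht$,
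\begin{align*}
\tfrac d{ds}(h\tilde M)&=\tilde\Lambda-W[h\tilde M]+O(h)\\
\tfrac d{ds}\tilde\Lambda&=\tfrac12\{W'[h\tilde M],\tilde\Lambda\}+O(h)
\end{align*}
The two diagonal matrices solve this system without the error terms. The Lipschitz bound in Lemma \ref{L:compress} and Gronwall's inequality give the estimate. For small $h$, it keeps $\tilde R$ in $\cM_{N,K}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:one}]
For $\tilde R=Q_{a,c}$, test \eqref{E:exact} against $Q_{a,c}$ and $(x-a)Q_{a,c}$. Using $\|Q_{a,c}\|^2=8\pi c$ and $c\,\partial_cQ_{a,c}=\partial_x((x-a)Q_{a,c})$, we get
$$\dot a=c-\partial_c\mathcal V\,,\qquad\dot c=\partial_a\mathcal V\,,\qquad\mathcal V(a,c)=\frac1{8\pi}\int VQ_{a,c}^2$$
Since $\frac12Q_{a,c}^2=(c+D)Q_{a,c}$ and $\hat Q_{0,c}=4\pi e^{-|\xi|/c}$, we have $\mathcal V=[(c+D)e^{-D/c}V](a)$. For $c\sim1$,
$$(c+|\xi|)e^{-|\xi|/c}=c-\frac{\xi^2}{2c}+O(|\xi|^3)$$
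and this expansion may be differentiated in $c$. So $(a,c)$ solves \eqref{E:hat} with errors $O(h^3)$ in the first equation and $O(h^4)$ in the second.

By Lemma \ref{L:stab}, $\|R[u_0]-Q\|\lesssim\delta$, so $|a_1(u_0)|+|c_1(u_0)-1|\lesssim\delta$. By Gronwall's inequality, $(ha,c)$ and $(h\hat a,\hat c)$ stay within $O(\delta e^{\mu ht})$ of $(\bar A,\bar C)$. Thus $c,\hat c\in[\frac1{2K},2K]$ on the stated interval, if $\mu$ is large and $\epsilon_0$ is small. A second application of Gronwall's inequality gives
$$|a-\hat a|+h^{-1}|c-\hat c|\lesssim h^2e^{\mu ht}$$
Now apply Theorem \ref{T:main} with $2K$ in place of $K$. The last assertion holds because $\mathcal I=1-2W(0)$.
\end{proof}

\section{Beyond the Ehrenfest time}
\label{S:long}

Once the solitons have left the support of $V$, their data move almost freely. Conservation of energy then bounds $\int Vu^2$, and this limits the growth of $\|r\|$.

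\begin{proof}[Proof of Theorem \ref{T:long}]
Let $W$ be supported in $[-\ell,\ell]$. The reference trajectories with data $(0,c_j(R_0))$ have $\mathcal I>0$. So there is $S_1\geq1$ with $\bar A_j(S_1)>\ell+2$ for all $j$. Choose $K$ so that $4/K\leq\bar C_j\leq K/4$ on $[0,S_1]$, and put $t_1=S_1/h$.

For small $\epsilon_0$, the coordinates of $u_0$ are close to those of $R_0$. Hence Proposition \ref{P:ref} and Theorem \ref{T:main} apply on $[0,t_1]$, and they prove the result there. By \eqref{E:dbound}, at time $t_1$ we have
\begin{equation}
\label{E:t1}
d+\|r\|_{H^{1/2}}\lesssim\delta\,,\qquad\Re M,\Re\tilde M\geq\frac{\ell+1}h\,,\qquad\frac3K\leq\Lambda,\tilde\Lambda\leq\frac K3
\end{equation}
where $\Re M=\frac12(M+M^*)$.

For $t\geq t_1$, continue the frames by Proposition \ref{P:mod} with $V_*=0$. The forcing is now $(Vu)_x$ for $u$, and $(V\tilde R)_x+\tilde f$ for $\tilde R$. By \eqref{E:drop}, $\tilde f$ again drops out. Let $\theta=\min(\frac1{2S_1},\frac1K)$. We argue by continuity, assuming that on $[t_1,t]$
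\begin{gather}
\label{E:boot1}
\|u-\tilde R\|\leq\epsilon_1/2\,,\qquad\tilde R\in\cM_{N,K}\,,\qquad\Re M,\Re\tilde M\geq\ell/h+\theta t\\
\label{E:boot2}
\int Vu^2\leq C_1^2\delta^2\,,\qquad\|r\|\leq C_2\delta ht
\end{gather}
We will choose $C_1\geq1$, then $C_2\geq1$, and then $\nu\leq1/C_2$ and $\epsilon_0$. Implicit constants do not depend on these.

\emph{Step 1. The data.} Let $J_h=[-\ell/h,\ell/h]$. By \eqref{E:boot1}, $\|(x-M)^{-1}\|\leq(\theta t)^{-1}$ on $J_h$. So \eqref{E:recon} gives
$$\|\Psi\|_{L^\infty(J_h)}\lesssim t^{-1}\,,\qquad\|\Psi'\|_{L^2(J_h)}\lesssim h^{-1/2}t^{-2}+t^{-1}\|r\|\lesssim t^{-1}$$
The poles of $R[u]$ and $\tilde R$ are the eigenvalues of $M$ and $\tilde M$ and their conjugates. Hence both functions are $O(t^{-2})$ on $J_h$, and
\begin{equation}
\label{E:tail}
\|R[u]\|_{L^2(J_h)}+\|\tilde R\|_{L^2(J_h)}\lesssim h^{3/2}\leq\delta
\end{equation}
In particular, \eqref{E:boot2} holds strictly at $t_1$ if $C_1$ and $C_2$ are large.

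By \eqref{E:boot2}, $\|Vu\|\lesssim C_1\delta$. Writing $f\Psi=(Vu\Psi)_x-Vu\Psi'$ for $f=(Vu)_x$, we find
$$\|Z\|+|\Psi^*F|\lesssim C_1\delta t^{-1}\,,\qquad\|\dot\Lambda\|\lesssim C_1\delta\big(h^{-1/2}t^{-3}+t^{-2}\|r\|\big)$$
Here we used $\cR:H^{-1}\to L^2$ and $L^1\subset H^{-1}$. Since $\|r\|\lesssim1$ and $ht\leq\delta^{-1/2}\leq h^{-1}$,
$$\int_{t_1}^t\tau^{-2}\|r\|\,d\tau\lesssim\min(h,\,C_2\delta h\ln h^{-1})\leq\min(h,\delta)$$
when $\epsilon_0$, and hence $h$, is small. With \eqref{E:edot} and \eqref{E:Mdot}, we conclude that
\begin{equation}
\label{E:free}
\int_{t_1}^t\|\dot\Lambda\|\,d\tau\lesssim C_1\delta\min(h,\delta)\,,\qquad\|\dot M-\Lambda\|+|\dot e|\lesssim C_1\delta h
\end{equation}
By \eqref{E:tail}, the same bounds hold for $\tilde R$.

\emph{Step 2. The energy.} Since $\la Lq,q\ra=\int uDu-\frac13\int u^3$, the identities \eqref{E:Wu} give
$$2E(u)=\int Vu^2+\la Lr,r\ra-4\pi\tr\Lambda^2\,,\qquad\tfrac12\|u\|^2=4\pi\tr\Lambda+\|r\|^2$$
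Conservation of $E$, with \eqref{E:t1}, \eqref{E:tail}, and \eqref{E:free}, yields
\begin{equation}
\label{E:energy}
\int Vu^2+\la Lr,r\ra\lesssim C_1\delta^2
\end{equation}
By \eqref{E:Wu}, any further negative eigenvalue $-c$ of $L$ has $4\pi c\leq\|r\|^2$. Therefore
$$\la Lr,r\ra\geq-\tfrac1{4\pi}\|r\|^4\geq-(C_2\nu)^4\delta^2\geq-\delta^2$$
So $\int Vu^2\lesssim C_1\delta^2$. This improves the first bound in \eqref{E:boot2} if $C_1$ is large.

\emph{Step 3. The mass.} Since $W\geq0$, Taylor's formula gives $(W')^2\leq2\|W''\|_{L^\infty}W$. By Lemma \ref{L:stab} and \eqref{E:tail}, $\|u\|_{L^2(J_h)}\lesssim\|r\|+\delta\lesssim C_2\delta ht$. Hence
$$\Big|\frac d{dt}\|u\|^2\Big|=\Big|\int V'u^2\Big|\lesssim h\Big(\int Vu^2\Big)^{1/2}\|u\|_{L^2(J_h)}\lesssim C_1C_2\delta^2h^2t$$
Integrating and using \eqref{E:free}, we get $\|r\|^2\lesssim C_1C_2\delta^2(ht)^2$. This improves the second bound in \eqref{E:boot2} if $C_2$ is large.

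\emph{Step 4. Conclusion.} Now fix $C_1$ and $C_2$. By \eqref{E:energy} and \eqref{E:form}, $\|r\|_{H^{1/2}}\lesssim\delta ht$. By \eqref{E:t1} and \eqref{E:free},
$$\|\Lambda-\tilde\Lambda\|\lesssim h\delta\,,\qquad\|M-\tilde M\|+|e-\tilde e|\lesssim\delta ht$$
So Lemma \ref{L:stab} gives $\|u-\tilde R\|_{H^{1/2}}\lesssim\delta ht\leq\delta^{1/2}$. For small $\epsilon_0$, \eqref{E:t1} and \eqref{E:free} also give $2/K\leq\Lambda,\tilde\Lambda\leq K/2$ and
$$\Re M,\Re\tilde M\geq\frac{\ell+1}h+\frac{t-t_1}K\geq\frac\ell h+\theta t+\frac1{2h}$$
This improves \eqref{E:boot1} and completes the proof.
\end{proof}

\section{The leading remainder and optimality}
\label{S:sharp}

\begin{proof}[Proof of Theorem \ref{T:profile}]
Constants may now depend on $S$ and $U_0$. Since $\Omega_X$ is bounded in every $H^n$, the solution of the transport equation \eqref{E:U} belongs to $C^1([0,S];H^\infty)$. Put
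$$\varrho(x,t)=h^2U(ht,hx)\,,\qquad v=u-\varrho$$
Then $\|\varrho\|_{H^{1/2}}\lesssim h^{3/2}$ and $v(0)=Q$. Choose $K$ according to the range of $\bar C$ on $[0,S]$. By Proposition \ref{P:ref} and Theorem \ref{T:main}, $\|v-\tilde R\|\lesssim h^{3/2}$ on $[0,S/h]$. So $v\in\cU$. By Lemma \ref{L:stab}, $R=R[v]=Q_{a,c}$ is within $O(h^{3/2})$ of $\tilde R$. Proposition \ref{P:ref} then gives
\begin{equation}
\label{E:close}
|ha-\bar A|+|c-\bar C|\lesssim h
\end{equation}

By \eqref{E:U}, $v$ solves \eqref{E:forced} with
$$V_*=V-\varrho\,,\qquad f=-4h^3\bar C^{-1}\Omega_X(\bar A,hx)+\partial_x(D\varrho-\tfrac12\varrho^2)$$
The potential $V_*$ satisfies \eqref{E:adm}, and $\|f\|_{H^1}\lesssim h^{5/2}$. By \eqref{E:close},
$$f=-4h^3c^{-1}\Omega_X(ha,hx)+O_{H^1}(h^{7/2})$$
Also $(\varrho R)_x=\varrho(a,t)R_x+O_{H^1}(h^3)$. Lemma \ref{L:source} therefore shows that
$$\dist_{H^1}\big((V_*R)_x+f,\partial_x\cK_R\big)\lesssim h^3$$
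Apply Lemma \ref{L:rad} to $v$, for which $n_{1/2}(0)=0$. We get $n_{1/2}\lesssim h^2$, and \eqref{E:prof1} follows from Lemma \ref{L:stab}.

Since $\|\varrho\|=h^{3/2}\|U\|$, this gives the upper bound in \eqref{E:prof2}. For the lower bound it suffices to consider solitons $R_1$ with $\|u-R_1\|\lesssim h^{3/2}$. Their parameters are close to those of $R$, so $w=R-R_1$ satisfies $\|w\|_{L^1}\lesssim\|w\|$. Since $|\varrho|\lesssim h^2$,
$$\|\varrho+w\|^2\geq\|\varrho\|^2+\|w\|^2-Ch^2\|w\|\geq\|\varrho\|^2-C^2h^4$$
Together with \eqref{E:prof1}, this gives $\|u-R_1\|\geq\|\varrho\|-O(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
(1) If $U_0=0$, then $U(s)=4s\,\Omega_X(0,\cdot)+o(s)$ in $L^2$. The function $\Omega(0,X)$ tends to $0$ as $|X|\to\infty$. If it were constant, $W$ would be affine, hence zero. So $U(s)\neq0$ for small $s>0$, and \eqref{E:prof2} applies.

(2) The solution of $\partial_sU=\partial_X(WU)$ with data $U_0$ is $\mathcal T_sU_0=\Phi_s'\cdot(U_0\circ\Phi_s)$. By a change of variables, $\mathcal T_s$ has norm $\Gamma(s)$ on $L^2$. The solutions $U^\pm$ of \eqref{E:U} with data $\pm U_0$ differ by $2\mathcal T_sU_0$. Hence
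$$\max_\pm\|U^\pm(s)\|\geq\|\mathcal T_sU_0\|$$
If $\|U_0\|<1$, then $\|h^2U_0(h\,\cdot)\|_{H^{1/2}}\leq h^{3/2}$ for small $h$. The inequality in (2) follows from \eqref{E:prof2} by taking the supremum over $U_0$.

If $W(Y)\neq0$, then $\Phi_{-s}(Y)$ converges to a zero of $W$, so
$$\Gamma(s)^2\geq\Phi_s'(\Phi_{-s}(Y))=\frac{W(Y)}{W(\Phi_{-s}(Y))}\to\infty$$
At a zero $X_0$ of order $1$, we have $\Phi_s'(X_0)=e^{\lambda s}$. At a zero of order $2$, take $Y$ slightly to the right of $X_0$. Then $\Phi_{-s}(Y)-X_0\sim s^{-1}$ for large $s$, so $\Gamma(s)\gtrsim s$.

(3) The perturbation will be a second, very small soliton, which the potential amplifies. Fix $Y>X_0$ with $Y\neq0$, so close to $X_0$ that $W>0$ and $W'\sim W^{1-1/m}$ on $(X_0,Y]$. Let $u_0\in\cM_2$ have coordinates
$$(a_1,c_1)=(0,1)\,,\qquad(a_2,c_2)=(Y/h,\epsilon^2)$$
For fixed $\epsilon$, the off-diagonal entries in \eqref{E:eigen} are bounded as $h\to0$. So the eigenvalues of $M$ are within $O(h)$ of its diagonal entries, and $u_0=Q+Q_{Y/h,\epsilon^2}+o(1)$ in $H^{1/2}$. Thus $\|u_0-Q\|_{H^{1/2}}\lesssim\epsilon$ for small $h$.

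The second reference trajectory has $\mathcal I=-w_0^2$, where $w_0^2=2\epsilon^2W(Y)-\epsilon^4\sim\epsilon^2$, and it starts with $\dot{\bar A}_2=\epsilon^2-W(Y)<0$. By \eqref{E:refcons}, $\bar A_2$ decreases until $W(\bar A_2)=w_0$, turns around, and returns to $Y$ at a time
$$s_*\sim\int_{w_0}^{W(Y)}\frac{w^{1/m-1}\,dw}{(w^2-w_0^2)^{1/2}}\sim\begin{cases}\ln\epsilon^{-1}&m=1\\ \epsilon^{-1/2}&m=2\end{cases}$$
At that time $\dot{\bar A}_2=W(Y)-\epsilon^2$, so $\bar C_2=2W(Y)-\epsilon^2$. Since $W(0)\neq\frac12$, $\bar C_1$ stays in a fixed compact subset of $(0,\infty)$.

Apply Proposition \ref{P:ref} and Theorem \ref{T:main} with $N=2$, $K=K(\epsilon)$, and $\delta=h^{3/2}$. For small $h$ and $t=s_*/h$, we obtain $\|u(t)\|\lesssim1$ and $c_2(u(t))\gtrsim1$, with constants independent of $\epsilon$. On the other hand, suppose that $\|u(t)-Q_{a,c}\|\leq\theta\leq1$. The operator $L_{Q_{a,c}}$ has only one negative eigenvalue, so the min-max principle gives $c_2(u(t))\lesssim\theta$. This is impossible for small $\theta$.
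\end{proof}

\end{document}
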